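\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\title[Orthonormal bases in $\Sigma^*$-modules]{Orthonormal bases in countably generated $\Sigma^*$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\Lil}{\mathcal{L}}
\newcommand{\bw}{\Sigma^*}
\newcommand{\swb}{\Sigma^*_{\mathfrak{B}}\text{-}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\Bw}{\mathscr{B}}

\begin{document}

\subjclass[2020]{Primary 46L08}
\keywords{$C^*$-module, $\Sigma^*$-algebra, selfdual, countably generated, orthonormal basis, stabilization}

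\begin{abstract}
We give a short, self-contained proof of Bearden's structure theorem for countably generated $\Sigma^*$-modules, including selfduality and stabilization over a possibly nonunital $\Sigma^*$-algebra. The Gram--Schmidt process produces an orthonormal basis of partial isometries in any such module. Selfduality then follows as it does for a separable Hilbert space, and the stabilizing unitary is an explicit shift. We also give a direct proof of the existence and uniqueness of the $\Sigma^*$-module completion, in which the simple uniqueness condition needs no countability hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A Hilbert $C^*$-module need not satisfy the Riesz representation theorem. Those that do are called selfdual, and over a von Neumann algebra they have had a satisfactory structure theory since the work of Paschke \cite{Pas}. Bearden \cite{Bear} developed a sequential version of this theory. His coefficient algebras are the $\bw$-algebras of Davies \cite{Dav68}, and his \emph{$\bw$-modules} are the $C^*$-modules that contain the limits of their sequences in the weak operator topology (WOT).

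His paper culminates in a structure theorem \cite[Theorem 4.26]{Bear}. Over a unital $\bw$-algebra $\fB$, the $\bw$-modules that are countably generated in the weak sequential sense can be described in four other ways: by selfduality, by the existence of a weak quasibasis, as complemented submodules of the column module $C^w(\fB)$, and as the modules absorbed by $C^w(\fB)$. The two substantial parts are selfduality and stabilization \cite[Theorems 4.10 and 4.19]{Bear}, and these hold for nonunital $\fB$ too. Our purpose is to give a simpler proof of all of this.

In \cite{Bear}, selfduality is reached through the operator algebras of the module. One shows that the adjointable operators form a $\bw$-algebra, uses positive functionals to obtain a sequential weak approximate identity of compact operators, deduces that bounded module maps are adjointable, and characterizes the representable functionals by sequential continuity. Stabilization has a separate proof, which adapts the Mingo--Phillips proof \cite{MP} of Kasparov's theorem \cite{Kas} with the help of a lemma on operators with sequentially dense range. Quasibases come last, as a consequence of stabilization.

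We replace these steps by one construction: applied to the generators, the Gram--Schmidt process gives a countable orthonormal basis. Selfduality and stabilization each take one computation in this basis. Apart from elementary $C^*$-algebra and Hilbert space theory, we use only the definition of the Hilbert space $X\otimes_\fB\Hil$. In particular, no result of \cite{Bear} and no form of Kasparov's theorem is assumed.

Section 2 contains the definitions and two elementary lemmas. Section 3 treats general $\bw$-modules. It ends with the other principal result of \cite{Bear}, the $\bw$-module completion, which is not needed afterwards. Section 4 constructs the basis and proves the structure theorem (Theorem \ref{main}).

The method comes from the theory of $W^*$-modules. Polar decomposition of module elements and orthonormal bases of partial isometries are due to Paschke \cite[Proposition 3.11 and Theorem 3.12]{Pas}, and Hamana \cite{Ham} used such bases over monotone complete $C^*$-algebras. The closest precedent for our proof of selfduality is Skeide's proof for von Neumann modules by complete quasi orthonormal systems \cite{Sk00}; see also the discussion in \cite{Sk05}. The shift in our proof of stabilization is the Eilenberg swindle. Bearden remarks in his introduction that orthonormal bases are not available for $\bw$-modules. Indeed, a maximal orthonormal family may be uncountable, and then sequential closedness gives no way to sum over it. Our observation is that this obstacle disappears in exactly the case covered by his theorem.

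\section{Background}

Throughout, $\fB\subseteq B(\Hil)$ is a \emph{$\bw$-algebra}, that is, a nondegenerate $C^*$-algebra which is WOT sequentially closed. It is not assumed unital unless we say so. Modules are right modules, and module maps are linear. Thus every $\fB$-module is a module over $\fB+\C I$, and module maps respect this action. Square brackets denote closed linear span. For a set $S$ of operators, $\Bw(S)$ is the smallest WOT sequentially closed set containing $S$.

Let $X$ be a $C^*$-module over $\fB$, with inner product $\langle\cdot|\cdot\rangle$ linear in the second variable. Let $\Kil_X=X\otimes_\fB\Hil$ be the Hilbert space generated by simple tensors with
\[
\langle x\otimes\zeta,y\otimes\eta\rangle=\langle\zeta,\langle x|y\rangle\eta\rangle
\]
(see \cite[Chapter 4]{Lan}). We identify $x\in X$ with the operator $\zeta\mapsto x\otimes\zeta$. Then the norm is the operator norm, the module action is composition, and
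\[
X\subseteq B(\Hil,\Kil_X),\qquad \langle x|y\rangle=x^*y,\qquad [X\Hil]=\Kil_X .
\]

The module $X$ is \emph{selfdual} if each bounded module map $X\to\fB$ equals $\langle z|\cdot\rangle$ for some $z\in X$. A closed submodule $Y$ is \emph{orthogonally complemented} if $X=Y+Z$ for a closed submodule $Z$ with $Z^*Y=0$. A \emph{unitary} is a bijective module map preserving inner products, and $\cong$ denotes unitary equivalence. The following notions are from \cite{Bear}.

\begin{defn}
Let $X$ be a $C^*$-module over $\fB$.
\begin{itemize}
\item $X$ is a \emph{$\bw$-module} if it is WOT sequentially closed in $B(\Hil,\Kil_X)$.
\item A sequence $(x_n)$ in $X$ \emph{WOT$_\fB$-converges} to $x\in X$ if $x_n^*y\to x^*y$ in the WOT for every $y\in X$. A subset of $X$ is \emph{WOT$_\fB$ sequentially dense} if it lies in no proper WOT$_\fB$ sequentially closed subset of $X$.
\item $X$ is \emph{$\swb$countably generated} if, for some sequence $(x_n)$ in $X$, the finite sums $\sum x_nb_n$ with $b_n\in\fB$ are WOT$_\fB$ sequentially dense.
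\item A sequence $(f_n)$ in $X$ is a \emph{weak quasibasis} if $\sum_{n\le N}f_nf_n^*x$ WOT$_\fB$-converges to $x$ for every $x\in X$.
\end{itemize}
\end{defn}

The first lemma is Paschke's inequality \cite[Theorem 2.8]{Pas}, with its usual proof. For its last assertion compare \cite[Theorem 3.5]{Lan}.

\begin{lemma}\label{ineq}
If $T:X\to Y$ is a bounded module map between $C^*$-modules over $\fB$, then
\[
\|T(x)\zeta\|\le\|T\|\,\|x\zeta\|\qquad(x\in X,\ \zeta\in\Hil).
\]
If $T$ is isometric, it preserves inner products.
\end{lemma}

\begin{proof}
For $\epsilon>0$ put $a=(x^*x+\epsilon I)^{1/2}$. Then $\|xa^{-1}\|\le1$, so
\[
\|T(x)\zeta\|^2=\|T(xa^{-1})a\zeta\|^2\le\|T\|^2\|a\zeta\|^2=\|T\|^2(\|x\zeta\|^2+\epsilon\|\zeta\|^2).
\]
Let $\epsilon\to0$. If $T$ is isometric, apply the inequality to $T$ and to $T^{-1}:T(X)\to X$, and polarize.
\end{proof}

The second lemma is the uniform boundedness argument of \cite[Lemma 3.2 and Proposition 3.4]{Bear}.

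\begin{lemma}\label{conv}
A sequence $(x_n)$ in a $C^*$-module $X$ is WOT-convergent in $B(\Hil,\Kil_X)$ if and only if $(x_n^*y)$ is WOT-convergent for every $y\in X$. For $x\in X$, WOT-convergence to $x$ and WOT$_\fB$-convergence to $x$ are the same.
\end{lemma}

\begin{proof}
If $x_n\to t$ in the WOT, then $x_n^*y\to t^*y$. Conversely, suppose that each $(x_n^*y)$ converges, and hence is bounded. The map $y\mapsto x_n^*y$ on $X$ has norm $\|x_n\|$, so $(x_n)$ is bounded by the uniform boundedness principle. The numbers $\langle x_n\zeta,y\eta\rangle=\langle\zeta,x_n^*y\eta\rangle$ converge, and the vectors $y\eta$ are total in $\Kil_X$. Hence $(x_n)$ has a WOT-limit $t$. The last assertion follows because $t$ is determined by the operators $t^*y$.
\end{proof}

\section{$\bw$-modules}

We begin with the standard way to recognize a module of operators.

\begin{lemma}\label{concrete}
Let $\Lil$ be a Hilbert space, and let $Z\subseteq B(\Hil,\Lil)$ be a norm-closed subspace with $Z\fB\subseteq Z$ and $Z^*Z\subseteq\fB$. Then $Z$ is a $C^*$-module with inner product $s^*t$, and $z\otimes\zeta\mapsto z\zeta$ identifies $\Kil_Z$ with $[Z\Hil]$. If $Z$ is WOT sequentially closed in $B(\Hil,\Lil)$, it is a $\bw$-module.
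\end{lemma}

\begin{proof}
The module axioms are immediate. The stated map preserves Hilbert space inner products, so it extends to a unitary onto $[Z\Hil]$. This unitary turns the embedding $Z\subseteq B(\Hil,\Kil_Z)$ into the given inclusion $Z\subseteq B(\Hil,[Z\Hil])\subseteq B(\Hil,\Lil)$.
\end{proof}

\begin{example}\label{column}
The \emph{column module} $C^w(\fB)$ consists of the sequences $(b_n)$ in $\fB$ for which $\sum b_n^*b_n$ converges in the WOT, or equivalently has bounded partial sums. These are exactly the bounded operators $\Hil\to\Hil^{(\N)}$ with all entries in $\fB$. They form a WOT sequentially closed space, and $s^*t=\sum s_n^*t_n\in\fB$ for any two of them. So $C^w(\fB)$ is a $\bw$-module. Any countably infinite index set may be used in place of $\N$.
\end{example}

The next proposition is the easy half of the selfduality theorem, as in \cite[Proposition 3.5]{Bear}.

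\begin{prop}\label{easy}
A selfdual $C^*$-module $X$ over $\fB$ is a $\bw$-module.
\end{prop}

\begin{proof}
Suppose $x_n\in X$ and $x_n\to t$ in the WOT. For $y\in X$ we have $t^*y=\lim x_n^*y\in\fB$, so $y\mapsto t^*y$ is a bounded module map $X\to\fB$. It equals $y\mapsto z^*y$ for some $z\in X$. Since $[X\Hil]=\Kil_X$, we get $t=z$.
\end{proof}

Polar decomposition will take the place of dividing a vector by its length.

\begin{lemma}\label{polar}
If $x$ belongs to a $\bw$-module $\fX$ and $x=u|x|$ is its polar decomposition in $B(\Hil,\Kil_\fX)$, then $u\in\fX$.
\end{lemma}

\begin{proof}
The operators $|x|(|x|+\frac1jI)^{-1}$ converge strongly to the support projection $u^*u$ of $|x|$. Hence the elements $x(|x|+\frac1jI)^{-1}$ of $\fX$ converge strongly to $u$.
\end{proof}

We turn to the completion. In \cite[Theorem 3.12 and Proposition 3.14]{Bear} it is constructed and shown to be unique subject to the two properties in (3) below. In \cite[Proposition 4.13]{Bear} these extra conditions are removed when $X$ is norm countably generated, by means of the selfduality theorem. They can always be removed, and selfduality is not needed. The proof of (1) uses Davies' closure argument \cite[Lemma 2.1]{Dav68}. The proof of (2) uses the fact that sequential closure does not enlarge ranges, which Bearden records for subsets of $B(\Hil)$ in \cite[Section 3]{Bear2}.

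\begin{thm}\label{completion}
Let $X$ be any $C^*$-module over $\fB$, and form $\Bw(X)$ in $B(\Hil,\Kil_X)$.
\begin{enumerate}
\item[\rm(1)] With inner product $s^*t$, the space $\Bw(X)$ is a $\bw$-module in which $X$ is WOT$_\fB$ sequentially dense.
\item[\rm(2)] If a $\bw$-module $\fY$ contains $X$ isometrically as a WOT$_\fB$ sequentially dense submodule, then there is a unitary $\fY\to\Bw(X)$ fixing $X$.
\item[\rm(3)] Every $\xi\in\Bw(X)$ satisfies $\|\xi\|=\sup\{\|\xi^*x\|:x\in X,\ \|x\|\le1\}$. If $\xi_n\in\Bw(X)$ and $(\xi_n^*x)$ is WOT-convergent for every $x\in X$, then $(\xi_n)$ is WOT$_\fB$-convergent in $\Bw(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A WOT-continuous map that sends $X$ into a sequentially closed set also sends $\Bw(X)$ into that set, since the preimage is sequentially closed. Apply this to $t\mapsto tb$ for $b\in\fB+\C I$, and then, one variable at a time, to $s+t$ and $s^*t$. It follows that $\Bw(X)$ is a $\fB$-module with $\Bw(X)^*\Bw(X)\subseteq\fB$. Lemma \ref{concrete} shows that it is a $\bw$-module, and Lemma \ref{conv} gives the density.

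(2) By Lemma \ref{ineq}, the inner product of $\fY$ extends that of $X$. By Lemma \ref{conv}, $\fY$ is the WOT sequential closure of $X$ in $B(\Hil,\Kil_\fY)$. The operators with range in $[X\Hil]$ form a WOT-closed set. This set contains $X$, hence $\fY$, so $[X\Hil]=\Kil_\fY$. Thus Lemma \ref{concrete} identifies $\Kil_X$ with $\Kil_\fY$, and under this identification $\fY=\Bw(X)$.

(3) Call the supremum $c$; clearly $c\le\|\xi\|$. The $C^*$-algebra $[XX^*]$ is nondegenerate on $\Kil_X$, because $xx^*\eta=0$ for all $x\in X$ forces $\eta\perp X\Hil$. So a contractive approximate identity $(e_\lambda)$ for it converges strongly to $I$. Since $xy^*\xi\in X$ for $x,y\in X$, we have $e_\lambda\xi\in X$, and therefore $\|\xi^*e_\lambda\xi\|\le c\|\xi\|$. In the limit, $\|\xi\|^2\le c\|\xi\|$, so $\|\xi\|=c$. The maps $x\mapsto\xi_n^*x$ on $X$ thus have norms $\|\xi_n\|$, and the proof of Lemma \ref{conv} shows that $(\xi_n)$ has a WOT-limit. This limit lies in $\Bw(X)$.
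\end{proof}

\section{Countably generated $\bw$-modules}

\begin{defn}
A sequence $(u_n)$ in a $\bw$-module $\fX$ is an \emph{orthonormal basis} if the $u_n$ are partial isometries with mutually orthogonal ranges, and the projections
\[
P_N=\sum_{n\le N}u_nu_n^*
\]
converge strongly to the identity of $\Kil_\fX$. Zero terms are allowed.
\end{defn}

For $x\in\fX$ we have $P_Nx=\sum_{n\le N}u_n(u_n^*x)\in\fX$, and $P_Nx\to x$ strongly. In particular, an orthonormal basis is a weak quasibasis.

\begin{prop}\label{basis}
Every $\swb$countably generated $\bw$-module $\fX$ has an orthonormal basis.
\end{prop}

\begin{proof}
Let $(x_n)$ generate $\fX$, and put $P_0=0$. Suppose $u_1,\dots,u_{n-1}$ have been chosen. Take the polar decomposition
\[
y_n:=x_n-P_{n-1}x_n=u_n|y_n|.
\]
Since $y_n\in\fX$, Lemma \ref{polar} gives $u_n\in\fX$. The range $[y_n\Hil]$ of $u_n$ is orthogonal to the range of $P_{n-1}$. Hence $P_n=P_{n-1}+u_nu_n^*$ is a projection, and its range contains that of $x_n=P_{n-1}x_n+y_n$.

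Let $P$ be the strong limit of the increasing sequence $(P_n)$. The submodule $\{x\in\fX:Px=x\}$ contains every $x_n$, and is WOT$_\fB$ sequentially closed by Lemma \ref{conv}. So it is all of $\fX$. As $[\fX\Hil]=\Kil_\fX$, we conclude that $P=I$.
\end{proof}

\begin{thm}\label{selfdual}
A $\swb$countably generated $C^*$-module $\fX$ over $\fB$ is selfdual exactly when it is a $\bw$-module.
\end{thm}

\begin{proof}
One direction is Proposition \ref{easy}. For the other, let $(u_n)$ be an orthonormal basis and let $\varphi:\fX\to\fB$ be a bounded module map. Put
\[
z_N=\sum_{n\le N}u_n\varphi(u_n)^*\in\fX.
\]
For $x\in\fX$ we have $z_N^*x=\sum_{n\le N}\varphi(u_n)u_n^*x=\varphi(P_Nx)$. By Lemma \ref{ineq},
\[
\|(\varphi(x)-z_N^*x)\zeta\|=\|\varphi(x-P_Nx)\zeta\|\le\|\varphi\|\,\|(I-P_N)x\zeta\|\longrightarrow0
\]
for every $\zeta\in\Hil$. By Lemma \ref{conv}, $(z_N)$ has a WOT-limit $z$. Then $z\in\fX$, and $\varphi(x)=z^*x$ for all $x\in\fX$.
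\end{proof}

\begin{thm}\label{stab}
Let $\fX$ be a $\swb$countably generated $\bw$-module. There are projections $p_n\in\fB$ such that
\[
\fX\cong D:=\{(b_n)\in C^w(\fB):p_nb_n=b_n\text{ for all }n\}.
\]
Moreover, $\fX\oplus C^w(\fB)\cong C^w(\fB)$.
\end{thm}

\begin{proof}
Let $(u_n)$ be an orthonormal basis, and put $p_n=u_n^*u_n\in\fB$. Since $\sum_nx^*u_nu_n^*y=x^*y$, the module map $x\mapsto(u_n^*x)_n$ takes $\fX$ into $D$ and preserves inner products. If $(b_n)\in D$, the vectors $u_nb_n\zeta$ are orthogonal and have norms $\|b_n\zeta\|$. So $\sum u_nb_n$ converges strongly to some $x\in\fX$, and $u_n^*x=b_n$. Hence $\fX\cong D$.

Now index $C^w(\fB)$ by the pairs $(n,k)$ with $n,k\ge1$. Write an element of $D\oplus C^w(\fB)$ as an array $(b_{n,k})_{n\ge1,\,k\ge0}$, where $(b_{n,0})_n$ is the component in $D$. Shift the $p_n$-part of the $n$th row one place:
\[
c_{n,k}=p_nb_{n,k-1}+(I-p_n)b_{n,k}\in\fB\qquad(n,k\ge1).
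\]
The two summands have orthogonal ranges and $(I-p_n)b_{n,0}=0$, so
\[
\sum_{n,k\ge1}\|c_{n,k}\zeta\|^2=\sum_{n\ge1,\,k\ge0}\|b_{n,k}\zeta\|^2\qquad(\zeta\in\Hil).
\]
Thus $b\mapsto c$ is a module map into $C^w(\fB)$, and by polarization it preserves inner products. Given $c\in C^w(\fB)$, the array
\[
b_{n,0}=p_nc_{n,1},\qquad b_{n,k}=p_nc_{n,k+1}+(I-p_n)c_{n,k}\quad(k\ge1)
\]
is sent to $c$, and it belongs to $D\oplus C^w(\fB)$ by the same identity of sums. So the map is a unitary.
\end{proof}

We can now prove Bearden's structure theorem. In the conditions other than (4), it is understood that $\fX$ has an inner product making it a $C^*$-module with its given norm. By Lemma \ref{ineq} there is at most one such inner product.

\begin{thm}\label{main}
For a Banach module $\fX$ over a unital $\bw$-algebra $\fB$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(1)] $\fX$ is a $\bw$-module and is $\swb$countably generated;
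\item[\rm(2)] $\fX$ is a selfdual $C^*$-module and is $\swb$countably generated;
\item[\rm(3)] $\fX$ is a $\bw$-module and has a weak quasibasis;
\item[\rm(4)] there is an isometric module map from $\fX$ onto an orthogonally complemented submodule of $C^w(\fB)$;
\item[\rm(5)] $\fX\oplus C^w(\fB)\cong C^w(\fB)$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\iff(2)$ is Theorem \ref{selfdual}, and $(1)\implies(5)$ is Theorem \ref{stab}.

$(5)\implies(4)$. The images of the two summands are orthogonal complements of each other.

$(4)\implies(3)$. We may assume that $C^w(\fB)=\fX+Z$, where $Z$ is a submodule with $Z^*\fX=0$. Then $\fX=\{t\in C^w(\fB):Z^*t=0\}$ is WOT sequentially closed in $B(\Hil,\Hil^{(\N)})$, so it is a $\bw$-module by Lemma \ref{concrete}. Let $\varepsilon_n$ be the column with $I$ in position $n$ and zeros elsewhere, and let $f_n$ be its component in $\fX$. For $x=(x_n)$ and $y=(y_n)$ in $\fX$ we have $f_n^*x=\varepsilon_n^*x=x_n$, and likewise $f_n^*y=y_n$. Therefore
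\[
\Big(\sum_{n\le N}f_nf_n^*x\Big)^*y=\sum_{n\le N}x_n^*y_n\xrightarrow{\ WOT\ }x^*y,
\]
and $(f_n)$ is a weak quasibasis.

$(3)\implies(1)$. If $(f_n)$ is a weak quasibasis, each $x\in\fX$ is the WOT$_\fB$-limit of the finite sums $\sum_{n\le N}f_n(f_n^*x)$. So the $f_n$ generate $\fX$.
\end{proof}

\begin{note}
The unit was used only in $(4)\implies(3)$. Together with Proposition \ref{basis}, the proof shows that over any $\bw$-algebra, conditions (1), (2) and (3) are equivalent to $\fX$ being a $\bw$-module with an orthonormal basis, and that they imply (4) and (5). The converse needs the unit: a nonunital $\fB$, as a module over itself, satisfies (4) and (5), but its identity map is not of the form $\langle z|\cdot\rangle$.
\end{note}

\end{document}
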